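# Reoptimization in the dynamic and stochastic knapsack problem: exact conditions and optimal rates for distributional equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Items with unit rewards and independent weights arrive one at a time and must be accepted or rejected at once, subject to a capacity constraint. Arlotto, Kuo, and Xie (2026) proved that a reoptimized heuristic and the optimal policy obey the same central limit theorem when the capacity is fixed and the weights have a sufficiently regular density near zero. We determine exactly when the optimal policy obeys such a theorem. With fixed capacity, it does so if and only if the weight distribution is regularly varying at zero. We also give a necessary and sufficient condition for arbitrary sequences of distributions, capacities, and horizons. The heuristic shares these limits under a mild condition that cannot be dropped. Finally, for a class of distributions containing the one studied earlier, the two policies select the same number of items up to an error with bounded mean, and a corrected normal approximation converges at the optimal rate in Wasserstein distance.

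## 1. Introduction

The dynamic and stochastic knapsack problem with unit rewards describes a server that has limited working time and must decide, as each job arrives, whether to take it. The optimal policy is defined only through a dynamic program. A common substitute is a heuristic that solves a fluid relaxation again in every period.

Arlotto, Kuo, and Xie (2026) compared the two policies in distribution. They showed that the numbers of selections, $\widehat N$ for the heuristic and $N^*$ for the optimal policy, have the same normal limit. Their theorem concerns a fixed capacity and a *typical class* of distributions $F$: near zero, $F$ has a differentiable density $f$, the map $wf(w)$ is increasing, and $F(w)/(wf(w))=1/r+O(w^{3/4})$. This leaves open which distributions and capacities admit such a theorem, and how accurate the theorem is.

Uniform weights on $[0,1]$ with unit capacity illustrate our approach. Put $\epsilon=\sqrt{2/T}$. If $N$ of the weights $W_1,\dots,W_T$ fit in the knapsack, then

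$$N\le D:=\frac1\epsilon+\sum_{t=1}^T\Big(1-\frac{W_t}{\epsilon}\Big)_+ .$$

The variable $D$ is a sum of independent terms with mean $\sqrt{2T}$ and variance $\frac13\sqrt{2T}-\frac12$. A policy whose mean is within $o(T^{1/4})$ of $\sqrt{2T}$ is therefore within $o(T^{1/4})$ of $D$ in $L^1$, and it inherits the normal limit of $D$. The inequality also limits how heavy the upper tail of $N$ can be, and this yields necessary conditions.

We develop both observations without assumptions on $F$. Theorem 1 shows that regular variation is the exact hypothesis when the capacity is fixed. Theorem 2 gives the exact hypothesis for all distributions and capacities. Theorem 3 improves the bound $\mathbb E|N^*-\widehat N|=O(\log T)$ of Arlotto, Kuo, and Xie to $O(1)$ and gives the optimal rate of normal approximation.

### Organization and notation

Section 2 discusses earlier work, Section 3 sets up the model, and Section 4 states the results. Sections 5–7 contain the intermediate estimates, and the proofs are in the appendices.

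We write $\mathcal N(a,b^2)$ for the normal law and $\|\cdot\|_j$ for the $L^j$ norm. The Wasserstein distance $d_W$ is the supremum of differences in expectation over 1-Lipschitz test functions. Constants $C$ may change from line to line.

## 2. Literature review

First-order asymptotics are due to Coffman, Flatto, and Weber (1987) and Bruss and Robertson (1991). Boshuizen and Kertz (1999) obtained limit laws for the hindsight optimum and for nonadaptive policies. Arlotto and Xie (2020) and Jiang and Zhang (2020) proved logarithmic regret bounds under monotonicity conditions on the density.

The uniform case is equivalent to the online increasing subsequence problem, and much more is known there. Central limit theorems appear in Bruss and Delbaen (2004) and Arlotto, Nguyen, and Steele (2015). The expansion $\sqrt{2T}-\frac1{12}\log T+O(1)$ of the optimal mean is due to Gnedin and Seksenbayev (2019) for Poisson arrivals and to Seksenbayev (2020) for a fixed sample size. Both papers give policies that attain it. Gnedin (2020) observed that the hindsight optimum has the same normal limit as the optimal policy.

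Logarithmic lower bounds for related models were proved by Lueker (1998) and Bray (2025). Degeneracy of the fluid problem is known to harm re-solving; see Bumpensanti and Wang (2020), Besbes, Kanoria, and Kumar (2025), and Zhang (2026). We have not been able to consult the working paper of Chen et al. (2026). Its title suggests possible overlap with part (i) of Theorem 3.

Several of our tools are borrowed. The Lagrangian bound is classical. The martingale property of the remaining capacity per period underlies Jasin and Kumar (2012). Martingale prices appear in Akan and Ata (2009). Our moment bound extends the argument of Arlotto, Gans, and Steele (2014). The converse part of Theorem 1 ends with a Mercerian statement of the kind treated by Bingham, Goldie, and Teugels (1989), which we prove directly.

## 3. The knapsack problem with arbitrary weights and a reoptimized heuristic

An *instance* consists of a distribution $F$ on $[0,\infty)$ with mean $\mu\in(0,\infty]$, a horizon $T$, and a capacity $c$. We assume that the capacity binds, that is, $0<c<T\mu$. Let $Q$ be the left-continuous quantile function of $F$. We write $W_t=Q(U_t)$, where the $U_t$ are independent and uniform on $(0,1)$, and we set $\mathcal F_t=\sigma(U_1,\dots,U_t)$.

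A *selection* is a random vector $(a_t)\in\{0,1\}^T$ with $\sum_t a_tW_t\le c$. Its count is $N=\sum_ta_t$, and its remaining capacity is $X_t=c-\sum_{i\le t}a_iW_i$. An online policy is an adapted selection. The largest count in hindsight is $N^{\rm off}$. The count $N^*$ comes from any policy that follows a maximizer in the recursion

$$v_k(x)=\mathbb E\max\big\{v_{k-1}(x),\ \{1+v_{k-1}(x-W_1)\}\mathbf 1\{W_1\le x\}\big\},\qquad v_0=0 .$$

The fluid relaxation is described by

$$I(q)=\int_0^qQ(u)\,du,\qquad \phi(z)=\max\{q\in[0,1]:I(q)\le z\}.$$

The function $\phi$ is increasing and concave, and $I(\phi(z))=z$ for $z\le\mu$. Its left derivative is $\phi'(z)=1/Q(\phi(z))$ on $(0,\mu)$. Set

$$y=\frac cT,\quad p=\phi(y),\quad \epsilon=Q(p),\quad \lambda_0=\frac1\epsilon,\quad m=Tp,\quad J_t=\mathbf 1\{U_t\le p\}.$$

Concavity and $\phi(0)\ge0$ give

$$z\phi'(z)\le\phi(z),\qquad |\phi(z)-p|\le p\,|z/y-1|. \tag{1}$$

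We also define

$$D=\lambda_0c+\sum_{t=1}^T(1-\lambda_0W_t)_+,\qquad s^2=\operatorname{Var}D .$$

With $k$ periods and capacity $x$ remaining, the *reoptimized heuristic* accepts the current item if $U_t\le\phi(x/k)$ and $W_t\le x$. Its count is $\widehat N$.

For continuous $F$, the quantity $m$ is the centering $TF(\epsilon_T(c))$ of Arlotto, Kuo, and Xie. Their heuristic is the one above, except that it rejects a fixed number of final items. This changes $\widehat N$ by a bounded amount and affects none of our limit theorems.

## 4. Main results

Recall that $F$ is *regularly varying at zero with index* $r$ if $F(tw)/F(w)\to t^r$ as $w\downarrow0$, for every $t>0$.

**Theorem 1 (Regular variation is necessary and sufficient).** *Suppose that $F(0)=0$ and $F(w)>0$ for all $w>0$. Fix $c>0$ and $\sigma>0$. As $T\to\infty$, the following are equivalent.*

- *(a) $F$ is regularly varying at zero with an index $r\in[0,\infty)$, and $\sigma^2=\dfrac{2}{(r+1)(r+2)}$.*
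- *(b) $(N^*-m)/\sqrt m\to\mathcal N(0,\sigma^2)$.*
- *(c) $(N^*-m')/\sqrt m\to\mathcal N(0,\sigma^2)$ for some deterministic sequence $m'$.*
- *(d) The limit in (b) holds for the counts of some selections, online or not.*

*Under (a), the limit in (b) holds with convergence of all moments for $N^*$, for $N^{\rm off}$, and, if $r>0$, for $\widehat N$. This remains true for any capacities with $c/T\to0$ and $m\to\infty$.*

No density, monotonicity, or rate of convergence is required, and $F$ may be discrete.

We next let $F$, $c$, and $T$ all vary. For $0<u<\sqrt m$, put $h=u/\sqrt m$ and define

$$\kappa(u)=\frac{T}{\sqrt m}\{2\phi(y)-\phi(y+hy)-\phi(y-hy)\}\ \le\ \frac{uy}{p}\{\phi'(y-hy)-\phi'(y+hy)\}. \tag{2}$$

This is a second difference of the fluid value, taken at the scale of the fluctuations. We use two conditions on a sequence of instances.

- **(K)** $\kappa(u)\to0$ for every $u>0$.
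- **(H)** For some fixed $\theta\in(0,1/2]$, eventually $(1+\theta)p<1$, and $pQ((1+\theta)p)/y$ is bounded.

Condition (H) says that items just beyond the fluid threshold are comparable in weight to the average accepted item.

**Theorem 2 (Arbitrary distributions and capacities).** *Consider any sequence of instances with $m\to\infty$. Let $N$ be $N^*$ or $N^{\rm off}$, or let $N=\widehat N$ and assume (H).*

- *(i) If (K) holds, then $\|N-D\|_j=o(\sqrt m)$ for every $j\ge1$.*
- *(ii) Let $\sigma>0$. There is a deterministic sequence $m'$ with $(N-m')/\sqrt m\to\mathcal N(0,\sigma^2)$ if and only if (K) holds and $s^2/m\to\sigma^2$. In that case one may take $m'=m$, and all moments converge.*

For example, fix $F$ and take $c=yT$ with $y$ constant and $\mathbb P(W_1<\epsilon)>0$. Then (H) holds, and $\kappa(u)\to(uy/p)\{1/Q(p)-1/Q(p+)\}$. The three counts thus have a normal limit exactly when $Q$ is continuous at $p$.

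With fixed capacity, (K) can fail only for a sparse set of horizons.

**Corollary 1 (Every distribution, almost every horizon).** *Fix $c>0$ and any $F$ with $F(w)>0$ for all $w>0$. Along a set of horizons of natural density one,*

$$d_W\big((N^*-m)/\sqrt m,\ \mathcal N(0,s^2/m)\big)\to0 .$$

*The same holds for $\widehat N$ under the Bruss–Robertson condition that $\limsup_{w\downarrow0}F(tw)/F(w)<1$ for some $t\in(0,1)$.*

When $F$ vanishes faster than every power, one can have $s=o(\sqrt m)$, and $s$ is then the relevant scale. Recall that $F$ lies in an extreme-value domain of attraction for minima when there are $\gamma\in\mathbb R$ and $a(\cdot)>0$ such that

$$\lim_{x\downarrow0}\frac{Q(ux)-Q(x)}{a(x)}=\int_1^u t^{\gamma-1}\,dt\qquad\text{for all }u>0 \tag{3}$$

(de Haan and Ferreira 2006, Chapter 1).

**Corollary 2 (Extreme-value domains).** *Suppose that (3) holds, $c/T\to0$, and $s\to\infty$. Then $(N-m)/s\to\mathcal N(0,1)$ for $N\in\{\widehat N,N^*,N^{\rm off}\}$.*

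This covers lognormal weights with fixed capacity. The condition $s\to\infty$ is necessary because the counts are integers.

Our third theorem applies in particular to the whole typical class.

**Theorem 3 (Bounded difference and optimal rate).** *Fix $c>0$. Suppose that $F(0)=0$ and that, near zero, $F$ is positive and has a density $f$ with*

$$wf(w)/F(w)=r+O(w^\alpha)\qquad\text{for some } r,\alpha>0 .$$

*Let $\sigma^2=2/\{(r+1)(r+2)\}$. Then, for $N\in\{\widehat N,N^*\}$:*

- *(i) $\mathbb EN=m-\frac{\sigma^2}{4}\log T+O(1)$;*
- *(ii) $\mathbb E|N^*-\widehat N|=O(1)$ when both policies see the same items;*
- *(iii) $d_W\Big(\dfrac{N-m+\frac{\sigma^2}{4}\log T}{s},\ \mathcal N(0,1)\Big)=O(m^{-1/2})$.*

The rate in (iii) is optimal. Indeed, the distance to the nearest integer is a 1-Lipschitz test function, so an integer-valued variable is at distance at least $1/4-o(1)$ from any normal law with large variance. By (i) and (5) below, centering at $m$ instead gives the distance $\{\frac{\sigma^2}{4}\log T+O(1)\}/s$.

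### 4.1. Two counterexamples

Distributional equivalence does not hold for all $F$. The first example below shows that Corollary 1 needs its exceptional set. The second shows that the heuristic needs (H) in Theorem 2 and $r>0$ in Theorem 1.

**Proposition 1.**

*(i) Let $\mathbb P(W_1=2^{-i})=2^{-i}$ for $i\ge1$, and let $c=4/3$. Along $T=4^j$, (H) holds and $\kappa(u)\to u/3$. Moreover, with $\gamma_0=1/\sqrt{14\pi}$,*

$$\limsup\frac{m-\mathbb EN^*}{\sqrt m}\le\gamma_0,\qquad \liminf\frac{m-\mathbb E\widehat N}{\sqrt m}\ge\frac\pi2\gamma_0 .$$

*The laws of $(N^*-m)/\sqrt m$ and $(\widehat N-m)/\sqrt m$ have no common limit point along these horizons.*

*(ii) There is an $F$ with $F(0)=0$, regularly varying with index $0$, for which $(\widehat N-m)/\sqrt m$ is not tight when $c=1$.*

## 5. A pathwise dual bound and necessary conditions

For a price $\lambda\ge0$, set

$$\xi_t(\lambda)=(1-\lambda W_t)_+,\qquad D(\lambda)=\lambda c+\sum_t\xi_t(\lambda),\qquad g(\lambda)=\mathbb ED(\lambda).$$

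Every selection satisfies

$$D(\lambda)-N=\lambda X_T+\sum_t\{\xi_t(\lambda)-a_t(1-\lambda W_t)\}, \tag{4}$$

and every term on the right is nonnegative.

Let $R(\lambda)=\xi_1(\lambda)-J_1(1-\lambda W_1)\ge0$. Since $\mathbb E[J_1W_1]=y$, we have $g(\lambda)=m+T\,\mathbb ER(\lambda)$. Since $0\le\xi_t\le1$, we also have $\operatorname{Var}D(\lambda)\le g(\lambda)$.

As $R(\lambda_0)=0$, the variable $D=D(\lambda_0)$ has mean $m$. By (4) and fact (F1) of Appendix A, every selection therefore satisfies

$$\mathbb E|D-N|=m-\mathbb EN\le d_W\big(N,\mathcal N(m,s^2)\big)\le m-\mathbb EN+1. \tag{5}$$

Call a sequence of prices *near-optimal* if $g(\lambda)=m+O(\sqrt m)$.

**Proposition 2 (Necessary conditions).** *Let $m\to\infty$. Suppose that the counts of some selections satisfy $(N-m')/\sqrt m\to\mathcal N(0,\sigma^2)$, where $\sigma>0$ and $m'=m+O(\sqrt m)$. Then $\operatorname{Var}D(\lambda)/m\to\sigma^2$ for every near-optimal sequence $\lambda$, and (K) holds.*

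## 6. Regret bounds without regularity

By (5), sufficiency reduces to bounding $m-\mathbb EN$. We use two policies for this. The first has a fixed threshold slightly below the fluid one.

**Lemma 1 (Fixed threshold).** *For $0<\delta<\sqrt m$, let $q=p(1-\delta/\sqrt m)$ and $b=c-TI(q)$. Then*

$$m-\mathbb EN^*\le\delta\sqrt m+1+\frac{3c}{\delta^2b}+\frac1{\delta^3\sqrt m}.$$

*Moreover, $m-\mathbb EN^*\le6\sqrt m$ in every instance.*

The second policy is a capped and stopped version of the heuristic. Fix $\theta\in(0,1/2]$ and $\bar q\in[p,1)$, and set

$$\bar e=Q(\bar q),\qquad \bar z=I(\bar q),\qquad L=p\bar e/y\ge1,\qquad k_0=\lceil4\bar e/y\rceil .$$

Let $Y_t$ be the capacity left after period $t$ divided by $T-t$, so that $Y_0=y$. In period $t$, the *auxiliary policy* accepts the item if $U_t\le\phi(Y_{t-1}\wedge\bar z)$, and it discards $(Y_{t-1}-\bar z)_+$ units of capacity. It does so through period

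$$\tau=\min\{t\ge0:\ |Y_t-y|>\theta y\ \text{ or }\ T-t\le k_0\}$$

and rejects all later items. Its count is $\widetilde N$.

If $\bar q=(1+\theta)p$, then $\bar z\ge(1+\theta)y$ by convexity of $I$. In that case the cap is never active and the policy agrees with the heuristic through period $\tau$, so $\widetilde N\le\widehat N$.

**Lemma 2 (The capacity martingale).** *The auxiliary policy is feasible, and $Y_{t\wedge\tau}$ is a martingale with $|Y_{t\wedge\tau}/y-1|\le3/4$. For $k_0\le k\le T$ and $x>0$,*

$$\mathbb E\Big(\frac{Y_{(T-k)\wedge\tau}}y-1\Big)^2\le\frac{2L}{kp},\qquad \mathbb P\Big(\max_{t\le T-k}\Big|\frac{Y_{t\wedge\tau}}y-1\Big|\ge x\Big)\le2e^{-x^2kp/(5L)} .$$

*Consequently, $\mathbb P(T-\tau>k)\le2e^{-\theta^2kp/(5L)}$ for $k\ge k_0$, and $p\,\mathbb E(T-\tau)\le12L/\theta^2$.*

The loss in one period is measured by

$$B(z)=p+\lambda_0(z-y)-\phi(z\wedge\bar z).$$

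For $z\le\bar z$, this coincides with the nonnegative convex function $B_0(z)=p+\lambda_0(z-y)-\phi(z)$.

**Proposition 3 (Regret of the auxiliary policy).** *If $0<A<\sqrt m$ and $\bar z\ge y(1+A/\sqrt m)$, then*

$$m-\mathbb E\widetilde N\le\sqrt m\,\{\kappa(A)+7L/\sqrt A\}+24L/\theta^2. \tag{6}$$

*If $\bar q=(1+\theta)p$, then*

$$m-\mathbb E\widetilde N\le3\sqrt{Lm}\,\lambda_0\{Q((1+\theta)p)-Q((1-\theta)p)\}+24L/\theta^2. \tag{7}$$

**Lemma 3 (Moments).** *Let $m\to\infty$. For every $j\ge1$, one has $\|N-m\|_j=O(\sqrt m)$ for $N\in\{D,N^*,N^{\rm off}\}$. The same holds for $N=\widehat N$ under (H).*

## 7. Martingale prices and a second-order expansion

In this section the hypotheses of Theorem 3 are in force. We run the auxiliary policy with $\theta=1/2$ and $\bar q=3p/2$, and we put

$$T_0=T-k_0,\qquad n_t=p(T-t),\qquad \eta_t=\frac{\lambda_0(Y_{t\wedge\tau}-y)}{rp},\qquad \Lambda_t=\lambda_0(1-\eta_t).$$

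The martingale $\Lambda_t$ is a linearized shadow price along the path of the heuristic. For any online policy, summation by parts in $\Lambda_tX_t$ gives

$$N=\lambda_0c+\sum_t(1-\Lambda_tW_t)_+-S+\sum_tX_{t-1}(\Lambda_t-\Lambda_{t-1}). \tag{8}$$

Here the *slack* of the policy is

$$S=\Lambda_TX_T+\sum_tS_t,\qquad S_t=|1-\Lambda_tW_t|\,\mathbf 1\big\{a_t\ne\mathbf 1\{\Lambda_tW_t\le1\}\big\}.$$

The last sum in (8) has mean zero, so $\mathbb EN+\mathbb ES$ is the same for all online policies. We show that the heuristic has bounded expected slack, and that two policies with this property have nearly the same count.

**Proposition 4 (Bounded differences).** $\mathbb E|\widehat N-\widetilde N|=O(1)$ *and* $\mathbb E|N^*-\widehat N|=O(1)$.

The gap between $D$ and these counts is, up to a bounded error, a quadratic form in independent variables. Let

$$\zeta_t=\lambda_0(J_tW_t-y),\qquad \Gamma=\frac p{2r}\sum_{t\le T_0}\Big(\sum_{i\le t}\frac{\zeta_i}{n_i}\Big)^2 .$$

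**Proposition 5 (Quadratic expansion).** *One has*

$$\mathbb E|\widetilde N-D+\Gamma|=O(1),\qquad \mathbb E\Gamma=\tfrac{\sigma^2}4\log T+O(1),\qquad d_W\big(D-\Gamma,\ \mathcal N(m-\mathbb E\Gamma,s^2)\big)=O(1).$$

## 8. Closing remarks

At the scale $\sqrt m$, Theorem 2 gives a complete criterion for asymptotic normality of the optimal count. When the criterion holds, the fluctuations are those of a sum of independent variables that does not depend on the policy. Reoptimization reproduces them unless the items just beyond the threshold are very heavy.

Two questions remain open. When $s=o(\sqrt m)$, we have only the sufficient condition of Corollary 2 for normality at the scale $s$. We also have no exact criterion for the heuristic when (H) fails.

## References

- Akan, M., and Ata, B. (2009). Bid-price controls for network revenue management: martingale characterization of optimal bid prices. *Math. Oper. Res.* 34, 912–936.
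- Arlotto, A., Gans, N., and Steele, J. M. (2014). Markov decision problems where means bound variances. *Oper. Res.* 62, 864–875.
- Arlotto, A., Kuo, Y.-T., and Xie, X. (2026). Reoptimization in the dynamic and stochastic knapsack problem: from near-optimality to distributional equivalence. arXiv:2611.37827.
- Arlotto, A., Nguyen, V. V., and Steele, J. M. (2015). Optimal online selection of a monotone subsequence: a central limit theorem. *Stochastic Process. Appl.* 125, 3596–3622.
- Arlotto, A., and Xie, X. (2020). Logarithmic regret in the dynamic and stochastic knapsack problem with equal rewards. *Stoch. Syst.* 10, 170–191.
- Besbes, O., Kanoria, Y., and Kumar, A. (2025). Dynamic resource allocation: algorithmic design principles and spectrum of achievable performances. *Oper. Res.* 73.
- Bingham, N. H., Goldie, C. M., and Teugels, J. L. (1989). *Regular Variation*. Cambridge University Press.
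- Boshuizen, F. A., and Kertz, R. P. (1999). Smallest-fit selection of random sizes under a sum constraint. *Adv. Appl. Probab.* 31, 178–198.
- Bray, R. L. (2025). Logarithmic regret in multisecretary and online linear programs with continuous valuations. *Oper. Res.* 73, 2188–2203.
- Bruss, F. T., and Delbaen, F. (2004). A central limit theorem for the optimal selection process for monotone subsequences of maximum expected length. *Stochastic Process. Appl.* 114, 287–311.
- Bruss, F. T., and Robertson, J. B. (1991). "Wald's lemma" for sums of order statistics of i.i.d. random variables. *Adv. Appl. Probab.* 23, 612–623.
- Bumpensanti, P., and Wang, H. (2020). A re-solving heuristic with uniformly bounded loss for network revenue management. *Management Sci.* 66, 2993–3009.
- Burkholder, D. L. (1973). Distribution function inequalities for martingales. *Ann. Probab.* 1, 19–42.
- Chen, C., Chen, Y., Wang, W., and Zhang, J. (2026). Online resource allocation: logarithmic corrections and constant optimality gaps. SSRN 7515319.
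- Chen, L. H. Y., Goldstein, L., and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer.
- Coffman, E. G., Flatto, L., and Weber, R. R. (1987). Optimal selection of stochastic intervals under a sum constraint. *Adv. Appl. Probab.* 19, 454–473.
- de Haan, L., and Ferreira, A. (2006). *Extreme Value Theory: An Introduction*. Springer.
- Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* 3, 100–118.
- Gnedin, A. (2020). On sequential selection and a first passage problem for the Poisson process. arXiv:2007.07850.
- Gnedin, A., and Seksenbayev, A. (2019). Asymptotics and renewal approximation in the online selection of increasing subsequence. arXiv:1904.11213.
- Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. *Ann. Probab.* 38, 1672–1689.
- Jasin, S., and Kumar, S. (2012). A re-solving heuristic with bounded revenue loss for network revenue management with customer choice. *Math. Oper. Res.* 37, 313–345.
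- Jiang, J., and Zhang, J. (2020). Online resource allocation with stochastic resource consumption. arXiv:2012.07933.
- Lueker, G. S. (1998). Average-case analysis of off-line and on-line knapsack problems. *J. Algorithms* 29, 277–305.
- McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* 2, 620–628.
- Seksenbayev, A. (2020). Asymptotic expansions and strategies in the online increasing subsequence problem. Preprint.
- Zhang, J. (2026). Online resource allocation with continuous random consumption: regret under degeneracy. arXiv:2607.02196.

## Appendix A. Preliminaries

Below, $M$ is a square-integrable martingale with $M_0=0$, and $\langle M\rangle$ is its total predictable quadratic variation.

- **(F1)** (Goldstein 2010.) A sum of independent centered variables, each bounded by one in absolute value, is within Wasserstein distance one of the centered normal law with the same variance.
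- **(F2)** (Freedman 1975.) If the increments of $M$ are bounded by $b$ and $\langle M\rangle\le V$, then $\mathbb P(\max_t|M_t|\ge x)\le2\exp\{-x^2/(2V+2bx/3)\}$.
- **(F3)** (Burkholder 1973.) One has $\mathbb E|M_T|\le C\,\mathbb E\langle M\rangle^{1/2}$. If the increments are bounded by one, then $\mathbb EM_T^{2j}\le C_j(1+\mathbb E\langle M\rangle^j)$ for integers $j\ge1$.
- **(F4)** (Chen, Goldstein, and Shao 2011, Lemma 2.4, rescaled.) If $\varphi$ is 1-Lipschitz and $Z\sim\mathcal N(0,s^2)$, then $s^2\psi'(x)-x\psi(x)=\varphi(x)-\mathbb E\varphi(Z)$ has a bounded solution with $|\psi'|\le1/s$ and $|\psi''|\le2/s^2$.
- **(F5)** (McLeish 1974.) If the increments of a sequence of martingales tend to zero uniformly and $\langle M\rangle\to\rho^2$ in probability, then the terminal values converge to $\mathcal N(0,\rho^2)$.

## Appendix B. Proof of the result in Section 5

**Proof of Proposition 2.** Let $\lambda$ and $\lambda'$ be near-optimal, and put $\bar D=\{D(\lambda)+D(\lambda')\}/2$. The mean and variance of $(\bar D-m)/\sqrt m$ are bounded. Pass to a subsequence on which they converge to $\beta$ and $\rho^2$. By (F1), $(\bar D-m)/\sqrt m\to\mathcal N(\beta,\rho^2)$.

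We have $N\le\bar D$ and $m'\ge m-C\sqrt m$. Comparing quantiles of the limits gives $-C+\sigma x\le\beta+\rho x$ for every real $x$, so $\rho=\sigma$. Apply this to the pairs $(\lambda,\lambda)$, $(\lambda',\lambda')$, and $(\lambda,\lambda')$. The parallelogram identity then gives

$$\operatorname{Var}\xi_1(\lambda)\sim\sigma^2p,\qquad \operatorname{Var}\{\xi_1(\lambda')-\xi_1(\lambda)\}=o(p). \tag{9}$$

This proves the first claim.

To prove (K), fix $u$ and let $h=u/\sqrt m\le1/2$. Take $\lambda=\phi'(y-hy)$ and $\lambda'=\phi'(y+hy)$. For any $z>0$, concavity gives

$$\mathbb E\xi_1(\phi'(z))=\sup_{q<1}\{q-\phi'(z)I(q)\}\le\phi(z)-z\phi'(z).$$

Hence $g(\phi'(z))\le T\{\phi(z)+(y-z)\phi'(z)\}$. By (1), we get $\lambda y\le2p$ and $g(\lambda),g(\lambda')\le m+2u\sqrt m$. Both prices are thus near-optimal, and $\mathbb ER(\lambda)+\mathbb ER(\lambda')=O(\sqrt m/T)=o(p)$.

Put $t=\lambda'/\lambda\in[0,1]$ and $G=J_1-\xi_1(\lambda)$. Since $\lambda\ge\lambda_0$, the variable $G$ lies in $[0,1]$ and vanishes when $J_1=0$. Also $\mathbb EG=\lambda y-\mathbb ER(\lambda)$. The definitions give

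$$\xi_1(\lambda')-\xi_1(\lambda)-(1-t)G=R(\lambda')-tR(\lambda).$$

The left side lies in $[-1,1]$ and the right side has $L^1$ norm $o(p)$, so their common second moment is $o(p)$. By (9),

$$(1-t)^2\operatorname{Var}G=o(p).$$

By (2), it suffices to show that $(1-t)\lambda y=o(p)$. We consider two kinds of subsequence.

- If $1-p\ge\sigma^2/4$, the bound $(\mathbb EG)^2\le p\,\mathbb EG^2$ gives $\operatorname{Var}G\ge(1-p)(\mathbb EG)^2/p$. Hence $(1-t)\mathbb EG=o(p)$, as required.
- If $1-p<\sigma^2/4$, then (9) gives $\sqrt{\operatorname{Var}G}\ge\sqrt{\operatorname{Var}\xi_1(\lambda)}-\sqrt{p(1-p)}\ge(\sigma/2-o(1))\sqrt p$. Hence $t\to1$, which suffices because $\lambda y\le2p$. ∎

## Appendix C. Proofs of the results in Section 6

**Proof of Lemma 1.** Call an item eligible if $U_t\le q$. Let $\Sigma_t$ be the total weight of the eligible items through period $t$. Let $\tau'$ be the first $t$ with $\Sigma_t>c$, or $T$ if there is none. Accept eligible items until one fails to fit.

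If $I(q)=0$, all eligible items fit and the expected count is $Tq=m-\delta\sqrt m$. Otherwise, the expected count is at least $Tq-1-q\,\mathbb E(T-\tau')$. By independence,

$$I(q)\,\mathbb E(T-\tau')=\mathbb E(\Sigma_T-\Sigma_{\tau'})\le\mathbb E(\Sigma_T-c)_+ .$$

Let $e=Q(q)$ and $V=eTI(q)\le ec$. The summands of $\Sigma_T$ lie in $[0,e]$, so its variance is at most $V$ and its fourth central moment is at most $3V^2+e^2V$. Since $\mathbb E\Sigma_T=c-b$ and $(x-b)_+\le x^4/b^3$,

$$q\,\mathbb E(T-\tau')\le\frac{q}{I(q)}\cdot\frac{V(3V+e^2)}{b^3}\le\frac{me(3ec+e^2)}{b^3}.$$

Now $b=T\int_q^pQ\ge\delta\sqrt m\,e$, which gives the first claim. Convexity of $I$ gives $b\ge c\delta/\sqrt m$. Taking $\delta=1$ proves the second claim for $m>1$, and it is trivial for $m\le1$. ∎

**Proof of Lemma 2.** At the start of a period $t\le\tau$, the remaining capacity is at least $k_0y/2\ge2\bar e$. The accepted weight and the discarded amount are each at most half of it, so the policy is feasible. For such $t$,

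$$Y_t-Y_{t-1}=\frac{Y_{t-1}\wedge\bar z-a_tW_t}{T-t}.$$

This increment has conditional mean zero, absolute value at most $\bar e/(T-t)\le y/4$, and conditional variance at most $\frac32\bar ey/(T-t)^2$. The martingale property and the bound $3/4$ follow.

For $k\ge k_0\ge4$, the predictable variation through period $T-k$ is at most $\frac32\bar ey/(k-1)\le2\bar ey/k$. Since $\bar e/y=L/p$, this gives the second-moment bound. The tail bound follows from (F2) for $x\le1$ and is trivial for $x>1$.

If $T-\tau>k\ge k_0$, then $|Y_\tau-y|>\theta y$. This gives the tail bound for $T-\tau$. Summing it yields $p\,\mathbb E(T-\tau)\le pk_0+10L/\theta^2\le12L/\theta^2$. ∎

**Proof of Proposition 3.** We have

$$\mathbb E\widetilde N=\mathbb E\sum_{t\le\tau}\{p+\lambda_0(Y_{t-1}-y)-B(Y_{t-1})\},\qquad \sum_{t=1}^T\mathbb E(Y_{(t-1)\wedge\tau}-y)=0 .$$

Combining these identities and using $\lambda_0y\le p$ and Lemma 2,

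$$m-\mathbb E\widetilde N=\mathbb E\sum_{t\le\tau}B(Y_{t-1})+\mathbb E\big[(T-\tau)\{p+\lambda_0(Y_\tau-y)\}\big]\le\mathbb E\sum_{t\le\tau}B(Y_{t-1})+\frac{24L}{\theta^2}.$$

To prove (6), let $h=A/\sqrt m$. If $|z/y-1|\le h$, convexity gives

$$B(z)\le B_0(y+hy)+B_0(y-hy)=\sqrt m\,\kappa(A)/T .$$

Otherwise, (1) gives $B(z)\le p|z/y-1|\le ph^{-1/2}|z/y-1|^{3/2}$. By Lemma 2, the terms of the second kind contribute at most

$$h^{-1/2}\sum_{k\le T}p\Big(\frac{2L}{kp}\Big)^{3/4}\le7L\sqrt{m/A}.$$

To prove (7), write $B(z)=\int_p^{\phi(z)}(\lambda_0Q(u)-1)\,du$ for $|z-y|\le\theta y$. By (1),

$$B(z)\le p|z/y-1|\,\lambda_0\{Q((1+\theta)p)-Q((1-\theta)p)\}.$$

Lemma 2 and the estimate $\sum_{k\le T}p\sqrt{2L/(kp)}\le3\sqrt{Lm}$ finish the proof. ∎

**Proof of Lemma 3.** For $D$, use (F3) and $s^2\le m$.

The Doob martingale of $N^*$ has increments $A_t-\mathbb E[A_t\mid\mathcal F_{t-1}]$, where

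$$A_t=a_t\{1+v_{T-t}(X_t)-v_{T-t}(X_{t-1})\}.$$

Optimality and the monotonicity of $v_{T-t}$ give $0\le A_t\le a_t$. The predictable variation is therefore at most $\Pi=\sum_t\pi_t$, where $\pi_t=\mathbb E[a_t\mid\mathcal F_{t-1}]$.

We have $\mathbb E[\sum_{i\ge t}\pi_i\mid\mathcal F_{t-1}]=v_{T-t+1}(X_{t-1})\le m$. Repeated conditioning gives

$$\mathbb E\Pi^j\le j!\sum_{t_1\le\dots\le t_j}\mathbb E[\pi_{t_1}\cdots\pi_{t_j}]\le j!\,m^j .$$

Fact (F3) and Lemma 1 now settle the case of $N^*$. The case of $N^{\rm off}$ follows from $N^*\le N^{\rm off}\le D$.

Under (H), take $\bar q=(1+\theta)p$. Then $L$ is bounded and $\widetilde N\le\widehat N\le D$. Write

$$m-\widetilde N=p(T-\tau)+\sum_{t\le\tau}\{p-\phi(Y_{t-1})\}+\sum_{t\le\tau}\{\phi(Y_{t-1})-a_t\}.$$

By Lemma 2, the first term is bounded in $L^j$. By (1) and Lemma 2, the second has $L^j$ norm $O(\sum_{k\le T}p(kp)^{-1/2})=O(\sqrt m)$. The third is a martingale with increments bounded by one and predictable variation at most $3m/2$, so (F3) applies. ∎

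## Appendix D. Proofs of Theorems 1 and 2 and their corollaries

**Proof of Theorem 2.** (i) By (5), Lemma 3, and Hölder's inequality, it suffices to prove that $m-\mathbb EN=o(\sqrt m)$. For $\widehat N$, apply (6) with $\bar q=(1+\theta)p$ and then let $A\to\infty$. The case of $N^{\rm off}$ follows from that of $N^*$.

For $N^*$, pass to a subsequence on which $\ell=\lambda_0y/p\in(0,1]$ converges. Fix $A>0$ and put $h=A/\sqrt m$.

*Case 1: $\ell\to0$.* Fix $\delta>0$, and let $q$ and $b$ be as in Lemma 1. Eventually,

$$p-\phi(y-hy)=\lambda_0hy+B_0(y-hy)\le\{A\ell+\kappa(A)\}\frac p{\sqrt m}<\frac{\delta p}{\sqrt m}.$$

Thus $I(q)\le y-hy$, and so $b\ge Ac/\sqrt m$. Lemma 1 gives

$$\limsup\frac{m-\mathbb EN^*}{\sqrt m}\le\delta+\frac3{\delta^2A}.$$

Let $A\to\infty$ and then $\delta\to0$.

*Case 2: $\ell\to\ell_0>0$.* Put $\bar z=y+hy$, and let $\phi'_+$ denote the right derivative. Convexity of $B_0$ gives

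$$hy\{\lambda_0-\phi'_+(\bar z)\}\le B_0(y+2hy)\le\sqrt m\,\kappa(2A)/T .$$

Hence $1-\phi'_+(\bar z)/\lambda_0\le\kappa(2A)/(A\ell)\to0$. Eventually, then, $\bar z<\mu$ and $Q(\phi(\bar z))\le2\epsilon$. The auxiliary policy with $\theta=1/2$ and $\bar q=\phi(\bar z)$ has $L\le2/\ell$. So (6) gives

$$\limsup\frac{m-\mathbb EN^*}{\sqrt m}\le\frac{14}{\ell_0\sqrt A}.$$

Let $A\to\infty$.

(ii) Sufficiency follows from (i) and (F1), and Lemma 3 gives convergence of the moments. For necessity, Lemma 3 shows that $(N-m)/\sqrt m$ is tight. Hence $m'=m+O(\sqrt m)$, and Proposition 2 applies. ∎

**Proof of Corollary 1.** We add the horizon as a subscript. The sequence $m_T$ is increasing. It tends to infinity because $m_T/c\ge\phi'(c/T)$ and $Q(0+)=0$ when $F(0)=0$, while $m_T\ge TF(0)$ otherwise.

Fix $u$, take $n$ large, and let $h=u/\sqrt{m_n}\le1/2$. Let $\nu$ be the measure $-d\phi'$. For $n\le T<2n$, (2) gives

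$$\kappa_T(u)\le\frac{uc}{m_n}\,\nu\big([(1-h)c/T,\ (1+h)c/T)\big).$$

These intervals lie in $[c/(4n),\infty)$, and each point belongs to at most $8hn+1$ of them. By (1), the $\nu$-mass of this half-line is at most $\phi'(c/(4n))\le4m_n/c$. Therefore

$$\frac1n\sum_{n\le T<2n}\kappa_T(u)\le\frac{32u^2}{\sqrt{m_n}}+\frac{4u}n\longrightarrow0 .$$

It follows that the bounded sequence $\sum_{j\ge1}2^{-j}\min\{1,\kappa_T(j)\}$, with undefined minima read as one, has Cesàro limit zero. It therefore tends to zero along a set of density one. Since $\kappa_T$ is increasing in $u$, (K) holds along this set. Theorem 2(i) and (F1) give the limit.

Finally, iterating the Bruss–Robertson condition gives a constant $C$ with $F(Cw)\ge2F(w)$ for small $w$. Hence $Q(2x)\le CQ(x)$ for small $x$. Since $y\ge\frac p2Q(p/2)$, we have

$$pQ(3p/2)/y\le2Q(3p/2)/Q(p/2). \tag{10}$$

So (H) holds whenever $c/T\to0$. ∎

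**Proof of Theorem 1.** Assume (a), with $c/T\to0$ and $m\to\infty$. The latter is automatic for fixed $c$, as just shown. Let $z\downarrow0$, and put $q=\phi(z)$ and $e=Q(q)$. Then $F(e-)\le q\le F(e)$, so regular variation gives $q\sim F(e)$. For $j=1,2$, dominated convergence yields

$$\frac{\mathbb E(1-W_1/e)_+^j}{q}=\int_0^1j(1-t)^{j-1}\frac{F(te)}q\,dt\longrightarrow\int_0^1j(1-t)^{j-1}t^r\,dt .$$

The limits are $1/(r+1)$ and $\sigma^2$. Taking $z=y$ gives $s^2/m\to\sigma^2$.

Since $\mathbb E(1-W_1/e)_+=q-z/e$, we also obtain $z\phi'(z)/\phi(z)\to r/(r+1)$. Together with (1) and (2), this gives (K). If $r>0$, the Bruss–Robertson condition holds, and hence so does (H). Theorem 2 now gives (b) and the final assertions of the theorem. Clearly (b) implies (c) and (d).

Conversely, assume (c) or (d). Proposition 2 applies in both cases; for (c), Lemma 3 gives $m'=m+O(\sqrt m)$. For $e\downarrow0$, choose

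$$T=\lceil c/I(F(e))\rceil\to\infty .$$

Then $(T-1)F(e)\le m\le g(1/e)\le TF(e)$, so the price $1/e$ is near-optimal and $m\sim TF(e)$. Proposition 2 gives $\operatorname{Var}\xi_1(1/e)\sim\sigma^2F(e)$. Since $\mathbb E\xi_1(1/e)\le F(e)\to0$, it follows that

$$\frac{e^2F(e)}{H(e)}\to\frac2{\sigma^2},\qquad\text{where } H(e)=\tfrac12\mathbb E(e-W_1)_+^2 .$$

The ratio on the left is at least $2$. Thus $2/\sigma^2=(r+1)(r+2)$ for a unique $r\ge0$.

We have $H'(e)=\int_0^eF$. The function $\chi=eH'(e)/H(e)$ is therefore positive, locally absolutely continuous, and bounded near zero. In the variable $x=\log e$, almost everywhere,

$$\frac{d\chi}{dx}=\chi-\chi^2+\frac{e^2F(e)}{H(e)}=-(\chi+r+1)(\chi-r-2)+\delta(x),$$

where $\delta(x)\to0$ as $x\to-\infty$. Regard this as a linear equation for the bounded function $\chi-r-2$, with damping coefficient at least one. Variation of constants from $-\infty$ gives $|\chi(x)-r-2|\le\sup_{x'\le x}|\delta(x')|$.

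Hence $\chi\to r+2$, so $H$ is regularly varying with index $r+2$. Since $F(e)\sim2H(e)/(\sigma^2e^2)$, (a) follows. ∎

**Proof of Corollary 2.** Condition (3) forces $F(0)=0$, so $p\to0$. It also gives $Q(3p/2)-Q(p/2)=O(Q(p/2)-Q(p/4))$. By (10), $L$ is then bounded uniformly in $\theta\le1/2$ when $\bar q=(1+\theta)p$.

Since $\xi_1(\lambda_0)$ vanishes when $J_1=0$,

$$s^2\ge(1-p)\,T\,\mathbb E\xi_1(\lambda_0)^2\ge\tfrac12(1-p)\,m\lambda_0^2\{Q(p)-Q(p/2)\}^2 .$$

By (3), (7), and $s\to\infty$,

$$\limsup\frac{m-\mathbb E\widehat N}{s}\le C\int_{1-\theta}^{1+\theta}t^{\gamma-1}\,dt .$$

Let $\theta\to0$ and apply (5). The counts $N^*$ and $N^{\rm off}$ have means at least $\mathbb E\widehat N$, so the same argument covers them. ∎

## Appendix E. Proofs of the results in Section 7 and of Theorem 3

We first collect some estimates, valid for large $T$. Integrating the hypothesis gives $F(w)=Aw^r\{1+O(w^\alpha)\}$ for some $A>0$. Hence $m\asymp1/\epsilon\asymp T^{1/(r+1)}$, and $\omega:=\epsilon^\alpha+p$ satisfies $\omega\log T\to0$.

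On any fixed interval $(0,C]$, the variable $\lambda_0W_1$ has density $prx^{r-1}\{1+O(\omega)\}$. Consequently $s^2\sim\sigma^2m$, $L=O(1)$, $k_0\asymp1/p$, and

$$\frac{\lambda_0y}p\to\frac r{r+1},\qquad \mathbb E\zeta_1^2=\frac{pr}{r+2}\{1+O(\omega)\}.$$

For $t\le T_0$ we have $n_t\ge4$. The sum $\sum_{t\le T_0}pn_t^{-\beta}$ is $O(\sqrt m)$ for $\beta=1/2$, is $O(\log T)$ for $\beta=1$, and is $O(1)$ for $\beta>1$.

By Lemma 2 and its proof, $|\eta_t|\le3/4$, so $\lambda_0/4\le\Lambda_t\le2\lambda_0$. The process $\eta_t$ is constant after $T_0$, and for $t\le T_0$,

$$\|\eta_t\|_j\le\frac{C_j}{\sqrt{n_t}},\qquad|\eta_t-\eta_{t-1}|\le\frac C{n_t},\qquad\mathbb E[(\eta_t-\eta_{t-1})^2\mid\mathcal F_{t-1}]\le\frac{Cp}{n_t^2}. \tag{11}$$

For $t\le\tau$, let $h_t=\lambda_0Q(\phi(Y_{t-1}))$ be the rescaled acceptance threshold. It stays in a compact subset of $(0,\infty)$ and satisfies $\eta_{t-1}=\int_1^{h_t}x^r\{1+O(\omega)\}\,dx$. Therefore

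$$h_t=1+\eta_{t-1}+O(\eta_{t-1}^2+\omega|\eta_{t-1}|),\qquad B(Y_{t-1})=\frac{rp}2\eta_{t-1}^2\{1+O(|\eta_{t-1}|+\omega)\}. \tag{12}$$

**Proof of Proposition 4.** *Step 1: the slacks.* Consider the auxiliary policy and a period $t\le\tau$. We have $S_t>0$ only if $\lambda_0W_t$ lies between $h_t$ and $1/(1-\eta_t)$. By (11) and (12), these two points differ by at most

$$\delta_t=C(\eta_{t-1}^2+\omega|\eta_{t-1}|+1/n_t),$$

which is $\mathcal F_{t-1}$-measurable. Hence $\mathbb E[S_t\mid\mathcal F_{t-1}]\le Cp\delta_t^2$, and

$$\mathbb E\sum_{t\le\tau}S_t\le C\sum_{t\le T_0}p(n_t^{-2}+\omega^2n_t^{-1})=O(1).$$

Next, $\mathbb E\sum_{t>\tau}S_t\le F(4\epsilon)\,\mathbb E(T-\tau)$ and $\Lambda_TX_T\le4p(T-\tau)$. By Lemma 2, the auxiliary policy thus has expected slack $O(1)$.

Since $\mathbb E\widetilde N\le\mathbb E\widehat N\le\mathbb EN^*$, identity (8) shows that the slacks $\widehat S$ and $S^*$ of the other two policies also have mean $O(1)$. It also shows that $\mathbb E(\widehat N-\widetilde N)=O(1)$. As $\widehat N\ge\widetilde N$, the first claim follows.

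*Step 2: a reduction.* Let $\Delta_t=\lambda_0(X_t^*-\widehat X_t)$. By (8),

$$N^*-\widehat N=\widehat S-S^*-\sum_t\Delta_{t-1}(\eta_t-\eta_{t-1}).$$

By (F3) and (11), it remains to show that

$$\Xi=\Big(\sum_{t\le T_0}\frac{p\,\Delta_{t-1}^2}{n_t^2}\Big)^{1/2}$$

has bounded mean.

*Step 3: counting disagreements.* For $i\ge0$, let block $i$ consist of the periods with $2^i\le n_t+1<2^{i+1}$. It has at most $2^{i+1}/p$ periods, and $|\eta_t-\eta_{t-1}|\le C2^{-i}$ on it. With sums and counts taken over block $i$, define

$$K_i=\sum\lambda_0W_t|a_t^*-\widehat a_t|,\qquad G_i=\sum(S_t^*+\widehat S_t),\qquad P_{il}=\#\{t:|1-\Lambda_tW_t|\le2^{-l}\},$$

for $1\le l\le i+1$.

If the two policies disagree in period $t$, then $S_t^*+\widehat S_t=|1-\Lambda_tW_t|$. Also $\lambda_0W_t\le4(1+|1-\Lambda_tW_t|)$. It follows that

$$K_i\le4P_{il}+8\cdot2^lG_i .$$

The event counted by $P_{il}$ implies that $\lambda_0W_t\in[1/4,6]$ and $|1-\Lambda_{t-1}W_t|\le C2^{-l}$. Its conditional probability given $\mathcal F_{t-1}$ is therefore at most $Cp2^{-l}$. So $P_{il}$ is stochastically dominated by a binomial variable with mean at most $\beta_{il}=C_12^{i-l}$, for a constant $C_1$.

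The inequality $(x-\beta)_+\le x^2/(4\beta)$ then gives $\mathbb E(P_{il}-2\beta_{il})_+\le1/4$. Hence $\Theta_i=\max_l(P_{il}-2\beta_{il})_+$ has mean at most $i+1$. Choosing the best $l$ on each sample path, we obtain

$$K_i\le C\big(\sqrt{2^iG_i}+G_i+1+\Theta_i\big).$$

*Step 4: summing over blocks.* For $t$ in block $i$, we have $|\Delta_{t-1}|\le|\Delta_T|+\sum_{i'\le i}K_{i'}$. The weights $p/n_t^2$ with $t\le T_0$ sum to $O(2^{-i})$ over that block. Young's convolution inequality therefore gives

$$\Xi\le C|\Delta_T|+C\Big(\sum_i2^{-i}K_i^2\Big)^{1/2}\le C|\Delta_T|+C\Big(\sum_iG_i\Big)^{1/2}+C\sum_i2^{-i/2}(G_i+1+\Theta_i).$$

Both $|\Delta_T|$ and $\sum_iG_i$ are at most $4(S^*+\widehat S)$. Hence $\mathbb E\Xi=O(1)$. ∎

**Proof of Proposition 5.** *The expansion.* Apply (4) to the auxiliary policy at the price $\lambda_0$. By Lemma 2, the terminal term and the terms with $t>\tau$ have total mean $O(1)$.

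For $t\le\tau$, the summand is $|1-\lambda_0W_t|\mathbf 1\{a_t\ne J_t\}$. It has conditional mean $B(Y_{t-1})$ and conditional second moment at most $Cp|\eta_{t-1}|^3$. Replacing these summands by their conditional means thus creates a martingale error with variance $O(1)$. By (11), (12), and Lemma 2,

$$\mathbb E\Big|D-\widetilde N-\frac{rp}2\sum_{t\le T_0}\eta_t^2\Big|=O(1+\omega\log T)=O(1).$$

Let $\eta_t^\circ=-\sum_{i\le t}\zeta_i/(rn_i)$, so that $\Gamma=\frac{rp}2\sum_{t\le T_0}(\eta_t^\circ)^2$. The process $\eta_t-\eta_t^\circ$ is a martingale. Its $i$th increment is the centered version of $\lambda_0(J_i-a_i)W_i/(rn_i)$ if $i\le\tau$, and it is $\zeta_i/(rn_i)$ otherwise. By (11) and Lemma 2,

$$\mathbb E(\eta_t-\eta_t^\circ)^2\le C\sum_{i\le t}\frac p{n_i^2}\{\mathbb E|\eta_{i-1}|+\mathbb P(\tau<i)\}\le Cn_t^{-3/2}.$$

The Cauchy–Schwarz inequality gives $\mathbb E|\eta_t^2-(\eta_t^\circ)^2|\le Cn_t^{-5/4}$. Multiplying by $p$ and summing proves the first claim.

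*The mean.* Write $\Gamma=\sum_{i,j\le T_0}b_{ij}\zeta_i\zeta_j$, where

$$0\le b_{ij}=\frac{p\{T_0-\max(i,j)+1\}}{2rn_in_j}\le\frac1{2r\max(n_i,n_j)} .$$

Then

$$\mathbb E\Gamma=\frac{\mathbb E\zeta_1^2}{2rp}\sum_{k=k_0}^{T-1}\frac{k-k_0+1}{k^2}=\frac{\log m}{2(r+2)}+O(1)=\frac{\sigma^2}4\log T+O(1).$$

*The normal approximation.* Let $\bar\xi_t=\xi_t(\lambda_0)-\mathbb E\xi_t(\lambda_0)$ and $V=\sum_t\bar\xi_t-\Gamma+\mathbb E\Gamma$. Obtain $V_t$ from $V$ by replacing $\bar\xi_t$ and $\zeta_t$ with zero, so that $V_t$ is independent of $U_t$. Then $V-V_t=\bar\xi_t-\rho_t$ and $\Gamma-\mathbb E\Gamma=\sum_t\rho'_t$, where

$$\rho_t=2\zeta_t\sum_{i\ne t}b_{it}\zeta_i+b_{tt}\zeta_t^2,\qquad\rho'_t=2\zeta_t\sum_{i<t}b_{it}\zeta_i+b_{tt}(\zeta_t^2-\mathbb E\zeta_t^2)$$

for $t\le T_0$, and $\rho_t=\rho'_t=0$ for $t>T_0$.

We have $|\zeta_t|\le1$, $\mathbb E|\zeta_t|\le2p$, and $p\sum_ib_{it}^2\le C/n_t$. Hence

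$$\mathbb E|\rho_t|+\mathbb E|\rho'_t|+\mathbb E\rho_t^2+\mathbb E(\rho'_t)^2\le Cpn_t^{-1/2},$$

and these bounds sum to $O(\sqrt m)=O(s)$.

Let $\psi$ be as in (F4). We compare $\psi(V)$ with $\psi(V_t+\bar\xi_t)$ and expand the latter around $V_t$. Using $|\bar\xi_t|\le1$ and $\mathbb E\psi'(V_t)=\mathbb E\psi'(V)+O(s^{-2})$, we find

$$\mathbb E[\bar\xi_t\psi(V)]=\mathbb E\bar\xi_t^2\;\mathbb E\psi'(V)+O\big(\mathbb E|\rho_t|/s+\mathbb E\bar\xi_t^2/s^2\big).$$

The variable $\rho'_t$ has conditional mean zero given $(U_i)_{i\ne t}$. Therefore

$$|\mathbb E[\rho'_t\psi(V)]|=|\mathbb E[\rho'_t\{\psi(V)-\psi(V_t)\}]|\le\mathbb E[|\rho'_t|(1+|\rho_t|)]/s .$$

Summing over $t$ gives $\mathbb E[V\psi(V)]=s^2\,\mathbb E\psi'(V)+O(1)$, uniformly over test functions. By (F4), $d_W(V,\mathcal N(0,s^2))=O(1)$. ∎

**Proof of Theorem 3.** Part (ii) is contained in Proposition 4. By Propositions 4 and 5, both $\widehat N$ and $N^*$ are within $O(1)$ of $D-\Gamma$ in $L^1$. Parts (i) and (iii) then follow from Proposition 5 and $s^2\sim\sigma^2m$. ∎

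## Appendix F. Proof of Proposition 1

**Part (i).** For $T=4^j$ with $j\ge2$, we have $\epsilon=2^{-j}$, $p=2\epsilon$, $y=\frac43\epsilon^2$, and $m=2/\epsilon$. With $\theta=1/2$ and $\bar q=3p/2$ we get $L=3$, so (H) holds.

For $|z-y|\le y/2$, we have $B_0(z)=\frac{\lambda_0}2(z-y)_+$. This gives $\kappa(u)=u/3$ for large $j$. Also $\lambda_0^2T\operatorname{Var}(J_1W_1)\sim\frac47m$.

*The optimal policy.* Fix $\delta\in(0,1)$ and let $k=\lfloor\delta T\rfloor$. Consider the policy that accepts the items with $J_t=1$ that fit during the first $T-k$ periods, and then continues optimally. Put $Z=\sum_{t\le T-k}(y-J_tW_t)$.

A fourth-moment bound shows that $|Z|\le ky/2$ except with probability $O(m^{-2})$. On this event all those items fit, and the remaining capacity is $ky+Z$. By Lemma 1, the conditional expected count is then at least

$$\sum_{t\le T-k}J_t+kp+\lambda_0Z-\tfrac12\lambda_0Z_+-8\sqrt{\delta m}.$$

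This expression has $L^2$ norm $O(m)$, so the exceptional event changes its mean by $O(1)$. The central limit theorem for $Z$ gives

$$\limsup\frac{m-\mathbb EN^*}{\sqrt m}\le\gamma_0\sqrt{1-\delta}+8\sqrt\delta .$$

Let $\delta\to0$.

*The heuristic.* By (4), $m-\mathbb E\widehat N\ge\mathbb E\sum_{t\le\tau}B(Y_{t-1})$. Fix $x\in(0,1)$ and let $(T-t)/T\to x$. By Lemma 2, $\mathbb P(\tau\le t)\to0$ and $\max_{i\le t}|Y_{i\wedge\tau}/y-1|\to0$ in probability.

For $i\le\tau$, the conditional variance of $a_iW_i$ differs from $\operatorname{Var}(J_1W_1)\asymp\epsilon y$ by $O(\epsilon|Y_{i-1}-y|)$. Fact (F5) therefore gives

$$\frac{\lambda_0T(Y_{t\wedge\tau}-y)}{\sqrt m}\to\mathcal N\Big(0,\ \frac47\cdot\frac{1-x}x\Big).$$

Two applications of Fatou's lemma yield

$$\liminf\frac{m-\mathbb E\widehat N}{\sqrt m}\ge\gamma_0\int_0^1\sqrt{\frac{1-x}x}\,dx=\frac\pi2\gamma_0 .$$

By Lemma 3, means converge along any weakly convergent subsequence. The two sequences of laws therefore have no common limit point.

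**Part (ii).** Let $F$ be supported on the points $w_j=2^{-4^j}$, $j\ge1$, with $F(w_j)=1/j$. This distribution is regularly varying with index zero. For large $j$, put

$$b=w_j,\qquad a=w_{j+1}=b^4,\qquad q=\frac1{j+1},\qquad z=I(q),\qquad T=\Big\lfloor\frac{1-b/2}{z}\Big\rfloor .$$

Then $a/(j+2)^2\le z\le a$ and $b/2\le1-Tz\le b/2+a$. In particular $\sqrt m\le\sqrt T=o(b/a)$.

Let

$$Z_t=1-(T-t)z-\sum_{i\le t}W_i\mathbf 1\{U_i\le q\}.$$

This is a martingale with $Z_0\ge b/2$ and variance at most $Ta^2=o(b^2)$. By Kolmogorov's inequality, $\min_tZ_t\ge b/4$ with probability tending to one.

Work on this event, and consider periods $t\le T/2$. As long as the heuristic has accepted no item with $U_i>q$, induction on $t$ shows that its remaining capacity is $(T-t+1)z+Z_{t-1}>b$. It then accepts the current item whenever $U_t\le q+1/(4T)$.

Some $U_t$ with $t\le T/2$ falls in $(q,q+1/(4T)]$ with probability tending to $1-e^{-1/8}$. So, with at least this limiting probability, the heuristic accepts an item of weight $b$ or more.

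In that case, (4) gives $\widehat N\le D(1/a)-b/a+1$. Moreover,

$$g(1/a)=Tq+\frac{1-Tz}a\le m+\frac b{2a}+1,\qquad\operatorname{Var}D(1/a)\le T .$$

By Chebyshev's inequality, $\liminf_j\mathbb P(\widehat N-m\le-b/(4a))\ge1-e^{-1/8}$. Since $b/(a\sqrt m)\to\infty$, the sequence $(\widehat N-m)/\sqrt m$ is not tight. ∎
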